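\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newenvironment{definition}{\begin{defin}\rm}{\end{defin}}
\newcommand\proof{\noindent{\bf Proof}\quad}
\newcommand\qed{\hfill$\blacksquare$}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cala{{\cal A}}
\newcommand\calc{{\cal C}}
\newcommand\cale{{\cal E}}
\newcommand\calf{{\cal F}}
\newcommand\cals{{\cal S}}
\newcommand\gal{{\rm Gal}}
\newcommand\spec{{\rm Spec}\,}
\newcommand\eps\varepsilon

\title{Class groups and unramified extensions of fields with squarefree discriminant: enumerative approach}
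\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Nagell~\cite{Na22} showed that every positive integer~$\ell$ divides the class numbers of infinitely many imaginary quadratic fields. Yamamoto~\cite{Ya70} and Weinberger~\cite{We73} treated real quadratic fields. Azuhata and Ichimura~\cite{AI84} and Nakano~\cite{Na85} treated all degrees: by Nakano's theorem, $(\Z/\ell\Z)^{r_2+1}$ embeds in the class groups of infinitely many fields of signature $(r_1,r_2)$.

Murty~\cite{Mu99} and Soundararajan~\cite{So00} counted such fields in degree~$2$. Bilu and Luca~\cite{BL05} did so in degree $n\ge3$, where they found $\gg X^{1/(2(n-1)\ell)}$ fields of discriminant at most~$X$. Bilu and Gillibert~\cite{BG18} later counted fields with class groups of larger rank.

An ideal class of order~$\ell$ gives an unramified cyclic extension of degree~$\ell$, so one may pose the same problem for any finite group~$G$. Fr\"ohlich~\cite{Fr62} proved that~$G$ is the group of an unramified extension of some number field. The standard way to obtain such a field is to let it absorb the ramification of a given $G$-extension, as in genus theory. Another way is to let it contain a field which already has the required extension. Both are impossible if the discriminant is squarefree: the field then has Galois group~$\cals_n$ and the least possible ramification at each ramified prime.

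In this paper we show that every finite group occurs over many fields with squarefree discriminant, in every large degree.

\begin{theorem}
\label{tm}
Let~$G$ be a non-trivial finite group. There exist positive numbers $\gamma=\gamma(G)$ and $n_0=n_0(G)$ with the following property. Let $n=r_1+2r_2\ge n_0$. Then for all large~$X$ there are
$$
\gg X^{\frac12-\frac\gamma n}
$$
pairwise non-isomorphic fields of signature $(r_1,r_2)$ which have squarefree discriminant, at most~$X$ in absolute value, and admit an unramified Galois extension with group~$G$.
\end{theorem}

For comparison, Bhargava, Shankar and Wang~\cite{BSW} obtain the exponent $\frac12+\frac1{n-1}$ for the number of all $\cals_n$-fields. For abelian groups the degree can be made independent of the exponent of the group.

\begin{theorem}
\label{tab}
Let $n=r_1+2r_2\ge3$, let $\ell\ge2$ and let $1\le\rho\le r_2+1$. Put
$$
k=r_1+r_2+\rho-1,\qquad \mu=\frac{n-k}{2(n-1)}+\frac{k-2}{2(n-1)\ell}.
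$$
Then for every $\eps>0$ and all large~$X$ there are $\gg X^{\mu-\eps}$ pairwise non-isomorphic fields of signature $(r_1,r_2)$ which have squarefree discriminant, at most~$X$ in absolute value, and whose class group contains $(\Z/\ell\Z)^\rho$.
\end{theorem}

Thus Nakano's rank is attained by fields with squarefree discriminant. For $\rho=1$ the first term of~$\mu$ is $r_2/(2n-2)$, which is at least $1/4$ when $r_1\le1$. For totally real fields,~$\mu$ is $n-2$ times the exponent of~\cite{BL05}.

Because the discriminants are squarefree, these theorems have consequences for quadratic fields. A folklore conjecture says that every finite group is the group of an unramified extension of a quadratic field; see~\cite{KNS20}. Nagell's theorem proves this for cyclic groups, and Yamamoto~\cite{Ya70} and Uchida~\cite{Uc70} proved it for the alternating groups~$\cala_n$ (see also~\cite{Ke12}). Put
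$$
W_n(G)=\bigl\{(g_1,\ldots,g_n;\sigma)\in G\wr\cals_n\ :\ g_1\cdots g_n\in[G,G]\bigr\},
$$
and let $W_n^+(G)$ be the subgroup where $\sigma\in\cala_n$. For example, $W_n^+(\Z/\ell\Z)=(\Z/\ell\Z)^{n-1}\rtimes\cala_n$, and $W_n^+(G)=G\wr\cala_n$ if~$G$ is perfect.

\begin{corollary}
\label{cquad}
Assume either that~$G$ is cyclic and $n\ge3$, or that~$G$ is any finite group and~$n$ is large in terms of~$G$. Then $W_n^+(G)$ is the group of an unramified extension of infinitely many real, and of infinitely many imaginary quadratic fields. The group $W_n(G)$ occurs in this way over a positive proportion of the quadratic fields of either sign.
\end{corollary}

The work of Bilu and Luca was motivated by the heuristics of Cohen, Lenstra and Martinet \cite{CL84,CM90}. Following their notation, let $\calf_n(X)$ be the set of isomorphism classes of fields of degree~$n$ and absolute discriminant at most~$X$, and let $\calf_n^{(\ell)}(X)$ consist of those with class number divisible by~$\ell$. One expects the second set to have positive density in the first. They proved that its lower logarithmic density is at least $2/((n-1)(n+2)\ell)$. If fields with subfields are allowed, short arguments give much more in some degrees.

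\begin{theorem}
\label{teven}
\begin{enumerate}
\item
\label{iquart}
For every even $n\ge4$ and every~$\ell$ we have $|\calf_n^{(\ell)}(X)|\gg X$ for large~$X$. In particular, for every~$\ell$, a positive proportion of all quartic fields have class number divisible by~$\ell$.
\item
\label{ilog}
For every $\eps>0$ there are infinitely many~$n$ such that
$$
\limsup_{X\to\infty}\frac{\log|\calf_n^{(\ell)}(X)|}{\log|\calf_n(X)|}\ge\frac12-\eps\qquad\mbox{for all~$\ell$.}
$$
\end{enumerate}
\end{theorem}

We do not prove positive density for $\cals_n$-fields in any degree. That is the substance of the conjecture, and it remains open in general.

\medskip

Unramified extensions were obtained by specializing \'etale covers of curves in \cite{GL12,BG18}. Our curve comes from the construction of Godeaux and Serre~\cite{Se58}. We count the fields generated by its points in the manner of Lemke Oliver and Thorne~\cite{LT21} and Keyes~\cite{Ky22}, and the local argument of Proposition~\ref{ploc} is in the spirit of Moret-Bailly~\cite{MB89}. The polynomials used for Theorem~\ref{tab} are of the type introduced in \cite{Ya70,AI84,Na85}. Theorem~\ref{teven}:\ref{iquart} rests on the fact that a fixed subfield can occur in a positive proportion of fields, which Bartel and Lenstra~\cite{BLe20} used for a related purpose.

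We never have to find squarefree values of a polynomial discriminant. The discriminant of the {\it field} is squarefree as soon as the parameters avoid a subvariety of codimension~$2$ modulo every prime, and Ekedahl's sieve~\cite{Ek91} handles such conditions.

Sections~\ref{ssq} and~\ref{ssieve} contain the facts we need on squarefree discriminants and on the sieve. Theorem~\ref{tm} is proved in Sections~\ref{scurve} and~\ref{ssuit}, Theorem~\ref{tab} and Corollary~\ref{cquad} in Section~\ref{sab}, and Theorem~\ref{teven} in Section~\ref{seven}.

\subsection{Notations and Conventions}
{\bf An extension is called unramified if it is unramified at all places, finite and infinite.} We write~$D_K$ for the discriminant of a number field~$K$. ``Positive proportion'' means positive lower density. Implicit constants may depend on $G$, $\ell$, $n$, $\eps$ and on the auxiliary objects chosen in terms of them, but never on the large parameters~$X$ and~$H$.

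\section{Squarefree discriminants}
\label{ssq}

\begin{proposition}
\label{psimple}
Let~$p$ be an odd prime and~$K$ a number field of degree~$n$. Let~$R$ be a finite flat $\Z_p$-algebra with $R\otimes\Q_p\cong K\otimes\Q_p$, and let~$s$ be the number of points of $\spec(R\otimes\bar\F_p)$. If $s=n$ then $p\nmid D_K$. If $s=n-1$ then $p^2\nmid D_K$.
\end{proposition}

\proof Over the integers of the maximal unramified extension of~$\Q_p$, the algebra~$R$ becomes a product of~$s$ local algebras. They all have rank~$1$, except for one of rank~$2$ when $s=n-1$. Hence the inertia group at~$p$ acts on the embeddings of~$K$ trivially or through one transposition. As~$p$ is odd, the ramification is tame, and in the second case $p\,\|\,D_K$. \qed

\medskip

The next proposition shows that the Galois closure of an unramified $G$-extension is always as large as it can be.

\begin{proposition}
\label{pclos}
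Let~$K$ be a field of degree $n\ge3$ with squarefree discriminant, and let $L/K$ be an unramified Galois extension with group~$G$. Let~$N$ be the Galois closure of~$L$ over~$\Q$. Then $\gal(N/\Q)\cong W_n(G)$, and the inertia groups of~$N$ have order~$2$ at the primes dividing~$D_K$ and are trivial at the other primes. The extension $N/\Q(\sqrt{D_K})$ has group $W_n^+(G)$ and is unramified at all finite places.
\end{proposition}

\proof Let~$\cale$ be the set of embeddings $L\to\bar\Q$. The group~$G$ acts freely on~$\cale$ from the right. Its~$n$ orbits, which we call {\it blocks}, correspond to the embeddings of~$K$. The group $\Gamma=\gal(N/\Q)$ acts faithfully and transitively on~$\cale$ and commutes with~$G$. Thus $\Gamma\le{\rm Aut}_G(\cale)\cong G\wr\cals_n$.

For $x,y\in\cale$ in different blocks, let $(x\,y)$ be the permutation which exchanges $xg$ and $yg$ for every $g\in G$ and fixes all other points. We call it a {\it reflection}.

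The number~$D_K$ is odd, by Stickelberger's congruence. If $p\mid D_K$, an inertia group at~$p$ acts on the blocks through one transposition; otherwise it fixes every block. Since $L/K$ is unramified, an inertia element which fixes a block fixes all its points. So every non-trivial inertia group is generated by a reflection. By Minkowski's theorem,~$\Gamma$ is generated by reflections.

We claim that~$\Gamma$ contains all reflections. Define a graph on~$\cale$ by writing $x\sim y$ if $(x\,y)\in\Gamma$. It is connected, because~$\Gamma$ is transitive. Conjugating one reflection by another, we see that
\begin{equation}
\label{erule}
x\sim y\sim z\quad\Longrightarrow\quad x\sim z,\qquad\mbox{provided~$x$ and~$z$ lie in different blocks.}
\end{equation}
Suppose that two points in different blocks are not adjacent, and let $x_0,x_1,\ldots$ be a shortest path between them. By~(\ref{erule}) it alternates between two blocks~$B$ and~$B'$, so its length is at least~$3$. Let~$Y$ be the connected component of~$x_0$ in the subgraph on $B\cup B'$. Since $n\ge3$, some point $w\notin B\cup B'$ is adjacent to a point of~$Y$. By~(\ref{erule}) it is adjacent to all points of~$Y$. Then $x_0\sim w\sim x_3$, whence $x_0\sim x_3$. This contradiction proves the claim.

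The reflections lie in $W_n(G)$. The group they generate contains~$\cals_n$ and the elements $(g,g^{-1},1,\ldots,1)$ and $(h,1,h^{-1},1,\ldots,1)$, hence also their commutator $([g,h],1,\ldots,1)$. So $\Gamma=W_n(G)$. Finally, $\Q(\sqrt{D_K})$ is the fixed field of $W_n^+(G)$, and this subgroup contains no reflection. \qed

\section{A sieve}
\label{ssieve}

We use Ekedahl's sieve in the following form.

\begin{proposition}
\label{psieve}
Let~$S$ be a finite set of primes and~$Z$ a closed subset of $\A^m_{\Z[1/S]}$. Assume that~$Z_\Q$ has codimension at least~$2$, and that $Z(\F_p)\ne\F_p^m$ for every $p\notin S$. Let $U_p\subseteq\Z_p^m$ (for $p\in S$) and $U_\infty\subseteq\R^m$ be non-empty open sets, and let $w_1,\ldots,w_m$ be positive real numbers. Then for large~$H$ there are $\gg H^{w_1+\cdots+w_m}$ points $u\in\Z^m$ such that
$$
(H^{-w_1}u_1,\ldots,H^{-w_m}u_m)\in U_\infty,\qquad u\in U_p\quad(p\in S),\qquad u\bmod p\notin Z\quad(p\notin S).
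$$
\end{proposition}

\proof We may assume that~$U_\infty$ is a bounded box and that each~$U_p$ is a residue class. Since $|Z(\F_p)|\ll p^{m-2}$, the product $\prod_{p\notin S}(1-|Z(\F_p)|p^{-m})$ is positive. Impose the last condition only for $p\le M$. By the Chinese remainder theorem, we then obtain at least $(c+o(1))H^{w_1+\cdots+w_m}$ points, where $c>0$ does not depend on~$M$.

There are two polynomials in $\Z[u_1,\ldots,u_m]$, coprime over~$\Q$, which vanish on~$Z$. Consider the points at which their values have a common prime divisor greater than~$M$. By \cite[Lemma~5.1]{Po03}, the upper density of these points, taken over boxes all of whose sides tend to infinity, tends to~$0$ as $M\to\infty$. It remains to take~$M$ large. \qed

\section{Construction of the main curve}
\label{scurve}

In this section and the next we fix a non-trivial finite group~$G$. Curves are smooth, projective and geometrically connected.

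\begin{proposition}[{\rm Godeaux, Serre}]
\label{pgs}
There exist curves~$\tilde C$ and~$C$ over~$\Q$, an \'etale Galois cover $\pi\colon\tilde C\to C$ with group~$G$ over~$\Q$, and a point in $\tilde C(\Q)$.
\end{proposition}

\proof Let~$G$ act on $\PP=\PP(\Q[G]^3)$. The fixed locus of each non-trivial element has codimension at least $3|G|/2\ge3$. So the action is free on an open set~$\PP_0$ whose complement has codimension at least~$3$. Fix $\tilde P\in\PP_0(\Q)$ and a projective embedding of $\PP/G$. Cut $\PP/G$ by $\dim\PP-1$ general hypersurfaces of large degree, defined over~$\Q$ and passing through the image of~$\tilde P$. By Bertini's theorem the intersection~$C$ is smooth of dimension~$1$ and lies in $\PP_0/G$. Its preimage~$\tilde C$ is \'etale over~$C$ and contains~$\tilde P$. It is a complete intersection in~$\PP$, hence geometrically connected. \qed

\medskip

We fix such a cover and a point $P\in\pi(\tilde C(\Q))$. Let $g\ge1$ be the genus of~$C$ and~$J$ its Jacobian. For a place~$v$ of~$\Q$ put $\Omega_v=\pi(\tilde C(\Q_v))$. This is an open neighbourhood of~$P$ in $C(\Q_v)$, and the fibre of~$\pi$ over any of its points consists of $\Q_v$-points.

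\begin{proposition}
\label{ploc}
For each place~$v$ there is a number~$n_v$ such that the following holds for all $n\ge n_v$.
\begin{enumerate}
\item If~$v$ is finite, then~$nP$ is linearly equivalent to a sum of~$n$ distinct points of~$\Omega_v$.
\item If $v=\infty$ and $n=r_1+2r_2$, then~$nP$ is linearly equivalent to a sum of~$n$ distinct points, of which~$r_1$ lie in~$\Omega_\infty$ and the others form~$r_2$ pairs of non-real conjugates.
\end{enumerate}
\end{proposition}

\proof Send a tuple of points $(Q_i)$ to the class of $\sum(Q_i-P)$ in~$J$. The resulting map $C^g\to J$ is generically \'etale, and~$\Omega_v$ is Zariski dense in~$C$. So there is a non-empty open set of $g$-tuples in~$\Omega_v$ on which the map to $J(\Q_v)$ is a submersion. We call these tuples {\it packets}. Their image~$U$ is open.

The group $J(\Q_v)$ is compact. Hence, given $u\in U$, there is $t\ge3$ for which~$tu$ is so close to~$0$ that $u-tu\in U$. Then the $t$-fold sum $U+\cdots+U$ is a neighbourhood of $0=(t-1)u+(u-tu)$.

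Let~$v$ be finite and $n\ge tg$. Choose $n-tg$ points very close to~$P$. We can complete them by~$t$ packets to an $n$-tuple with image~$0$. If two of its points coincide, move one of them slightly, and restore the image by slightly moving a packet which contains neither of them. Small moves create no new coincidences, so after finitely many steps all points are distinct.

For $v=\infty$ we can also use packets of a second kind, made of~$g$ pairs of non-real conjugate points, because the trace $J(\C)\to J(\R)$ is a submersion. Let~$t'$ play the role of~$t$ for these. If $n\ge tg+2t'g$, then $r_1\ge tg$ or $r_2\ge t'g$. We use~$t$ packets of the first kind or~$t'$ of the second accordingly, take the remaining real points and conjugate pairs close to~$P$, and finish as before. \qed

\medskip

We fix a finite set~$S$ of primes, containing all $p\le6g+7$, such that~$\pi$ extends to a finite \'etale cover of a smooth projective curve~$\calc$ over $\Z[1/S]$ with geometrically connected fibres. {\bf The set~$S$ does not depend on~$n$.} We put
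$$
n_0=\max\Bigl\{4g+2,\ \max_{v\in S\cup\{\infty\}}n_v\Bigr\}.
$$

\section{Suitable functions}
\label{ssuit}

Fix $n=r_1+2r_2\ge n_0$ and put $m=n+1-g$. The $\Z[1/S]$-module $H^0(\calc,{\cal O}(nP))$ is free of rank~$m$, and its formation commutes with base change. We choose a basis and so regard its elements as points of~$\A^m$. For a non-zero element~$f$ over a field, $E_f={\rm div}(f)+nP$ is an effective divisor of degree~$n$.

Let $Z'\subset\A^m_{\Z[1/S]}$ consist of~$0$ and of those~$f$ for which $E_f\ge2Q$ for some geometric point~$Q$. Let $Z\subset Z'$ consist of~$0$ and of those~$f$ for which $E_f\ge3Q$ or $E_f\ge2Q+2Q'$ for some $Q,Q'$. Both sets are closed, since~$\calc$ is proper.

\begin{proposition}
\label{pz}
\begin{enumerate}
\item \label{icodim} The set~$Z_\Q$ has codimension at least~$2$.
\item \label{idelta} The set~$Z'_\Q$ is the zero set of a form~$\Delta$ with integer coefficients, of degree at most $2n+2g-2$.
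\item \label{ifp} We have $Z'(\F_p)\ne\F_p^m$ for every $p\notin S$.
\end{enumerate}
\end{proposition}

\proof By the Riemann--Roch theorem, vanishing on a given effective divisor of degree $d\le n-2g+1$ imposes~$d$ independent linear conditions. The divisors~$3Q$ depend on one parameter and the divisors $2Q+2Q'$ on two. This proves Part~\ref{icodim}.

In the same way,~$Z'_\Q$ is an irreducible cone of dimension at most $m-1$. A general pencil in $|nP|$ is a map $C\to\PP^1$ of degree~$n$. By the Riemann--Hurwitz formula it has at least one and at most $2n+2g-2$ non-reduced fibres. This proves Part~\ref{idelta}.

An element of $Z'(\F_p)$ vanishes on~$2Q$ for some closed point~$Q$ of $\calc_{\F_p}$ of degree $d\le n/2$. By Weil's bound there are at most $(2g+2)p^d$ closed points of degree~$d$. For each of them, the proportion of~$f$ vanishing on~$2Q$ is $p^{-2d}$ if $n-2d\ge2g-1$, and at most $p^{g-m}$ otherwise. Since $n\ge4g$ and $p>6g+7$, we obtain
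$$
\frac{|Z'(\F_p)|}{p^m}\le(2g+2)\left(\frac1{p-1}+2p^{2g-1-n/2}\right)\le\frac{6g+6}{p-1}<1.
$$
This proves Part~\ref{ifp}. \qed

\medskip

Let $v\in S\cup\{\infty\}$. Consider the non-zero $f\in\Q_v^m$ for which~$E_f$ has the form described in Proposition~\ref{ploc}. They form a non-empty open set, stable under scaling. Inside it we choose a non-empty bounded open set~$U_v$. For finite~$v$ we take~$U_v$ to consist of primitive vectors of~$\Z_v^m$.

\begin{definition}
\label{dsuit}
A function $f\in\Z^m$ is {\it $H$-suitable} if it satisfies the following conditions.
\begin{enumerate}
\item \label{ilocal} We have $H^{-1}f\in U_\infty$, and $f\in U_p$ for all $p\in S$.
\item \label{iz} We have $f\bmod p\notin Z$ for all $p\notin S$.
\item \label{iirr} The scheme $\pi^{-1}(E_f)$ is the spectrum of a field~$L_f$.
\end{enumerate}
In this case~$E_f$ is the spectrum of a field~$K_f$ of degree~$n$, and $L_f/K_f$ is Galois with group~$G$.
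\end{definition}

\begin{proposition}
\label{pmany}
For large~$H$ there are $\gg H^m$ functions which are $H$-suitable.
\end{proposition}

\proof By Propositions~\ref{psieve} and~\ref{pz}, there are $\gg H^m$ functions satisfying conditions~\ref{ilocal} and~\ref{iz}. Consider the pairs $(f,\tilde Q)\in\A^m\times\tilde C$ such that the section~$f$ vanishes at $\pi(\tilde Q)$. They form a vector bundle over~$\tilde C$, hence an irreducible variety. Its fibre over $f\ne0$ is $\pi^{-1}(E_f)$. So condition~\ref{iirr} holds outside a thin set \cite[Section~9.2]{Se97}. By Cohen's theorem \cite[Section~13.1, Theorem~1]{Se97}, a thin set has $O(H^{m-1/2}\log H)$ integral points with coordinates $O(H)$. \qed

\begin{proposition}
\label{pfield}
Let~$f$ be $H$-suitable. Then~$K_f$ has signature $(r_1,r_2)$ and $L_f/K_f$ is unramified. The discriminant of~$K_f$ is squarefree and is $O(H^{2n+2g-2})$.
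\end{proposition}

\proof Condition~\ref{ilocal} gives the signature. It also shows that the real places of~$K_f$, and all primes of~$S$, split completely in~$L_f$.

Let $Q\in C(K_f)$ be the point defined by~$E_f$. It extends to a point of~$\calc$ over the ring of $S$-integers of~$K_f$. The pull-back of the \'etale cover along this point is \'etale, so $L_f/K_f$ is unramified outside~$S$ as well.

Let $p\notin S$. Since $f\not\equiv0\pmod p$, the zero scheme of~$f$ on~$\calc_{\Z_p}$ is finite and flat over~$\Z_p$. By condition~\ref{iz} its special fibre has at least $n-1$ geometric points. Proposition~\ref{psimple} shows that $p^2\nmid D_{K_f}$, and that $p\mid D_{K_f}$ only if $f\bmod p\in Z'$.

For all~$p$ outside a finite set independent of~$f$, the form~$\Delta$ vanishes on $Z'_{\F_p}$. Hence the squarefree number~$D_{K_f}$ divides a fixed non-zero multiple of~$\Delta(f)$. We have $\Delta(f)\ne0$ because~$E_f$ is reduced, and the bound follows. \qed

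\begin{proposition}
\label{pmult}
A given field~$K$ is isomorphic to~$K_f$ for $O(H^{2g+2})$ of the $H$-suitable functions~$f$.
\end{proposition}

\proof Fix a non-constant $x\in\Q(C)$ whose only pole is~$P$, of order $e\le g+1$. The norm of~$f$ from $\Q(C)$ to $\Q(x)$ is a polynomial in~$x$, and its coefficients are fixed forms of degree~$e$ in the coordinates of~$f$. Suppose that $K_f\cong K$, and let $Q\in C(K)$ be a corresponding point. As~$P$ does not lie in~$E_f$, this norm is a non-zero multiple of the characteristic polynomial of $x(Q)\in K$. So the multiplicative height of $x(Q)$ relative to~$K$ is $O(H^e)$.

A field of degree~$n$ has at most $c(n)B^2$ elements of relative height at most~$B$, by Schmidt~\cite{Sc93}. This leaves $O(H^{2e})$ possibilities for~$Q$. The point~$Q$ determines~$E_f$, and therefore determines the primitive vector~$f$ up to sign. \qed

\medskip\noindent
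{\bf Proof of Theorem~\ref{tm}}\quad Take $H=cX^{1/(2n+2g-2)}$ with a small constant $c>0$. By Propositions \ref{pmany}--\ref{pmult} there are $\gg H^{n-3g-1}$ pairwise non-isomorphic fields with the required properties. Since
$$
\frac{n-3g-1}{2n+2g-2}=\frac12-\frac{2g}{n+g-1}\ge\frac12-\frac{2g}n,
$$
the theorem holds with $\gamma=2g$. \qed

\section{Abelian groups in every degree}
\label{sab}

We keep the notation of Theorem~\ref{tab}. Note that $2\le k\le n$. Put $p_0=2n\ell$ and $a_i=i\,(p_0!)^3$ for $1\le i\le k$. To a point $u=(z_0,\ldots,z_k,c_1,\ldots,c_{n-k})\in\A^{n+1}$ we attach the polynomial
$$
f_u(x)=\left(z_0^\ell x^{n-k}+c_1x^{n-k-1}+\cdots+c_{n-k}\right)\prod_{i=1}^k(x-a_i)+\sum_{i=1}^kz_i^\ell\prod_{j\ne i}\frac{x-a_j}{a_i-a_j}.
$$
Its coefficient of~$x^n$ is~$z_0^\ell$, and $f_u(a_i)=z_i^\ell$. Conversely, take a field in which the~$a_i$ are distinct, and a polynomial of degree at most~$n$ over it. If its coefficient of~$x^n$ and its values at the~$a_i$ are $\ell$-th powers, then it has the form~$f_u$. We view~$f_u$ as a binary form of degree~$n$, so that~$\infty$ may be a root.

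Let $Z\subset\A^{n+1}$ be the closed set, over $\Z[1/p_0!]$, where~$f_u$ is zero, or has a triple root, or has two multiple roots, or has a multiple root at one of $\infty,a_1,\ldots,a_k$. These conditions have codimension at least~$2$ in the space of forms. The map $u\mapsto f_u$ is finite, so~$Z_\Q$ has codimension at least~$2$. For $p>p_0$ the discriminant of~$f_u$ is a non-zero polynomial in~$u$ over~$\F_p$, of degree less than~$p$. Hence $Z(\F_p)\ne\F_p^{n+1}$.

We now choose local conditions. Each is given by a {\it model}: a monic separable polynomial of degree~$n$ whose values at the~$a_i$ are non-zero $\ell$-th powers.

\begin{enumerate}
\item
Over~$\R$, the model is any monic separable polynomial of degree~$n$ with exactly~$r_1$ real roots, all negative.

\item
Over~$\Z_p$ with $p\le p_0$, the model is $x^n+1$ if $p\nmid n$, and $x^n+x+1$ if $p\mid n$. It is separable modulo~$p$. Its values at the~$a_i$ are congruent to~$1$ modulo $(p_0!)^3$, so they are $\ell$-th powers of units by Hensel's lemma.

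\item
Fix distinct large primes $q_0,\ldots,q_k$, all congruent to~$1$ modulo~$2\ell$. Let~$\F$ be a finite field of one of these characteristics. By Weil's bound for character sums, there are $|\F|\ell^{-k}+O(|\F|^{1/2})$ elements $t\in\F$ for which the $t-a_i$ lie in prescribed cosets of $\F^{*\ell}$.

Over~$\F_{q_0}$, choose~$t$ of degree~$n$ such that all $t-a_i$ are $\ell$-th powers in $\F_{q_0}(t)$. The model is the minimal polynomial of~$t$.

Over~$\F_{q_j}$ with $1\le j\le k$, choose distinct $t_1,\ldots,t_n\in\F_{q_j}$ as follows. The element $t_1-a_j$ generates $\F_{q_j}^*/\F_{q_j}^{*\ell}$, the element $t_2-a_j$ lies in the inverse coset, and all other $t_s-a_i$ are non-zero $\ell$-th powers. The model is $\prod_s(x-t_s)$.
\end{enumerate}

Let~$S$ consist of the primes $p\le p_0$ and of $q_0,\ldots,q_k$. For $p\in S$, let~$U_p$ be the set of $u\in\Z_p^{n+1}$ such that~$f_u$ lies in $\Z_p[x]$ and agrees with the model modulo~$p$. Let~$U_\infty$ be a small neighbourhood of a point giving the real model. These sets are open and non-empty.

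Give weight $1/\ell$ to the~$z_i$ and weight~$1$ to the~$c_j$, so that~$f_u$ is homogeneous of weight~$1$. Proposition~\ref{psieve} provides
\begin{equation}
\label{ecount}
\gg H^{n-k+(k+1)/\ell}
\end{equation}
points $u\in\Z^{n+1}$, which we again call {\it $H$-suitable}. For such a point,~$f_u$ has integer coefficients of size $O(H)$ and is irreducible modulo~$q_0$. Let~$\theta$ be a root and $K_u=\Q(\theta)$. This field has signature $(r_1,r_2)$. Its discriminant divides that of~$f_u$, so it is $O(H^{2n-2})$.

\begin{proposition}
\label{pclass}
If~$u$ is $H$-suitable, then~$K_u$ has squarefree discriminant, and its class group contains $(\Z/\ell\Z)^\rho$.
\end{proposition}

\proof Write $K=K_u$. A prime of~$S$ is unramified in~$K$, and every $\theta-a_i$ is a unit above it.

Let $p\notin S$. Proposition~\ref{psimple}, applied to the zero scheme of~$f_u$ in $\PP^1_{\Z_p}$, shows that $p^2\nmid D_K$. If $p\mid z_i$ with $i\ge1$, then~$a_i$ is a simple root of~$f_u$ modulo~$p$. So exactly one $p$-adic root~$\theta'$ reduces to~$a_i$. It lies in~$\Q_p$, and $v_p(\theta'-a_i)=\ell v_p(z_i)$. Similarly, if $p\mid z_0$, then exactly one root is not integral. It lies in~$\Q_p$ and has valuation $-\ell v_p(z_0)$. In all other cases $\theta'-a_i$ is a unit. Hence
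\begin{equation}
\label{eideal}
(\theta-a_i)=({\mathfrak a}_i{\mathfrak a}_0^{-1})^\ell\qquad(1\le i\le k),
\end{equation}
where ${\mathfrak a}_0,\ldots,{\mathfrak a}_k$ are integral ideals of norms $|z_0|,\ldots,|z_k|$.

Suppose that $\prod_i(\theta-a_i)^{e_i}\in\pm K^{*\ell}$. Reduce this relation modulo the prime of degree one above~$q_j$ at which $\theta\equiv t_1$. We find that $\ell\mid e_j$. So the $\theta-a_i$ generate a subgroup $\Theta\cong(\Z/\ell\Z)^k$ of $K^*/\pm K^{*\ell}$.

By~(\ref{eideal}), extracting the $\ell$-th root of a principal ideal defines a homomorphism from~$\Theta$ to the class group. Its kernel consists of classes of units. The field~$K$ has Galois group~$\cals_n$, because this group is transitive and generated by transpositions. As $n\ge3$, its only roots of unity are~$\pm1$. The kernel is therefore generated by at most $r_1+r_2-1=k-\rho$ elements, and the image contains $(\Z/\ell\Z)^\rho$. \qed

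\medskip\noindent
{\bf Proof of Theorem~\ref{tab}}\quad We bound the number of $H$-suitable~$u$ with~$K_u$ isomorphic to a given field~$K$. There are $O(H^{3/\ell})$ choices for $z_0,z_1,z_2$, and then $O(H^\eps)$ choices for ${\mathfrak a}_0,{\mathfrak a}_1,{\mathfrak a}_2$. Once these are fixed, $\theta-a_1$ and $\theta-a_2$ are known up to units. The identity $(\theta-a_1)-(\theta-a_2)=a_2-a_1$ becomes a unit equation in two unknowns. By Evertse~\cite{Ev84}, its number of solutions is bounded in terms of~$n$. Finally,~$\theta$ and~$z_0$ determine~$f_u$, and~$f_u$ determines~$u$ up to signs.

So each field arises $O(H^{3/\ell+\eps})$ times. By~(\ref{ecount}) we obtain $\gg H^{n-k+(k-2)/\ell-\eps}$ fields. It remains to take $H=cX^{1/(2n-2)}$ with a small $c>0$. \qed

\medskip\noindent
{\bf Proof of Corollary~\ref{cquad}}\quad Apply Theorem~\ref{tm}, or Theorem~\ref{tab} and class field theory, with $r_2=0$ and with $r_2=1$. In each case we obtain infinitely many fields~$K$ with squarefree discriminant and with an unramified $G$-extension~$L$. By Hermite's theorem they give infinitely many quadratic fields $\Q(\sqrt{D_K})$, real for $r_2=0$ and imaginary for $r_2=1$. Let~$N$ be as in Proposition~\ref{pclos}. When $r_2=0$ the field~$N$ is totally real. So in both cases $N/\Q(\sqrt{D_K})$ is unramified also at the infinite places, and its group is $W_n^+(G)$.

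Now fix one such~$K$ with $r_2=0$. Let $d\ne D_K$ be a squarefree multiple of~$D_K$, of either sign. The group $W_n(G)$ is generated by one conjugacy class of involutions, so $\Q(\sqrt{D_K})$ is the only quadratic subfield of~$N$. Thus $N(\sqrt d)/\Q(\sqrt d)$ has group $W_n(G)$. It is unramified by Abhyankar's lemma. These~$d$ give a positive proportion of the quadratic fields of either sign. \qed

\section{Fields of even degree}
\label{seven}

\noindent
{\bf Proof of Theorem~\ref{teven}}\quad Let $n\ge4$ be even. By Nagell's theorem or Theorem~\ref{tab}, there is a field~$F$ of degree $n/2$ with an ideal class of order~$\ell$. The number of quadratic extensions $K/F$ with $|D_K|\le X$ is asymptotic to a positive multiple of~$X$, see~\cite{CDO02}. All but finitely many of them are ramified, and for these the norm maps the class group of~$K$ onto that of~$F$. Each isomorphism class of fields arises a bounded number of times. Hence $|\calf_n^{(\ell)}(X)|\gg X$. Since $|\calf_4(X)|\ll X$ by~\cite{Bh05} and~\cite{CDO02}, Part~\ref{iquart} follows.

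For Part~\ref{ilog}, put
$$
\alpha(n)=\limsup_{X\to\infty}\frac{\log|\calf_n(X)|}{\log X}.
$$
We have just seen that $\alpha(n)\ge1$ for even $n\ge4$. Ellenberg and Venkatesh~\cite{EV06} proved that $\alpha(n)\le\exp(O(\sqrt{\log n}))$. So $\alpha(2^j)$ grows more slowly than any geometric progression with ratio greater than~$1$. There are therefore infinitely many $m=2^j$ with $\alpha(2m)\le(1+\eps)\alpha(m)$. We show that $n=2m$ has the required property.

Fix~$m$ distinct imaginary quadratic fields, each with an ideal class of order~$m\ell$. A field~$K$ of degree~$m$ has fewer than~$m$ quadratic subfields, so it does not contain one of them, say~$F$. The field~$KF$ has degree~$n$, and $|D_{KF}|\le|D_F|^mD_K^2$. Extending an ideal class from~$F$ to~$KF$ and taking the norm raises it to the $m$-th power. Hence~$KF$ has a class of order divisible by~$\ell$. Since a field of degree~$n$ has a bounded number of subfields,
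$$
|\calf_n^{(\ell)}(X)|\gg|\calf_m(cX^{1/2})|
$$
for some $c>0$. Along a suitable sequence of~$X$, the right-hand side is $X^{\alpha(m)/2+o(1)}$, while $|\calf_n(X)|\le X^{\alpha(n)+o(1)}$. The upper limit in the theorem is thus at least $1/(2+2\eps)\ge1/2-\eps$. \qed

\section{Final remarks}

\begin{enumerate}
\item
The set~$S$ in Section~\ref{scurve} may be enlarged at will. So in Theorem~\ref{tm} any given finite set of primes can be made to split completely in the unramified extension. This changes~$n_0$ but not~$\gamma$. For abelian~$G$ it gives the analogue of Theorem~\ref{tm} for class groups of rings of $S$-integers.

\item
The proof gives $\gamma=2g$, where~$g$ is the genus of any curve~$C$ as in Proposition~\ref{pgs}. We have not tried to make~$g$ small.

\item
Theorem~\ref{teven} uses only fields with a quadratic subfield or a subfield of index~$2$, and says nothing about $\cals_n$-fields. For those, our exponents stay below~$1/2$, and for totally real fields of fixed degree they tend to~$0$ as~$\ell$ grows. The conjectured exponent is~$1$.
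\end{enumerate}

\end{document}
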